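# A short proof of the Hingston–Oancea theorem on paths in $\mathbb{CP}^n$ with endpoints in $\mathbb{RP}^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 Pontryagin–Chas–Sullivan algebra of the space of paths in $\mathbb{CP}^n$ with endpoints in $\mathbb{RP}^n$, for all $n\ge1$, without Morse theory. One exact sequence gives a basis, and deformations of polygons in $\mathbb C^{n+1}\setminus 0$ give the relations. For even $n$ we also correct the original presentation, which omits one relation.

## 1. Introduction

All homology has coefficients in $\mathbb F_2$. Let $n\ge 1$, let $N=\mathbb{RP}^n\subset\mathbb{CP}^n$, and let $P$ be the space of paths in $\mathbb{CP}^n$ with both endpoints in $N$. The Pontryagin–Chas–Sullivan product makes $\mathbb H_*=H_{*+n}(P)$ a graded, associative, unital algebra.

**Theorem.**

1. *If $n$ is odd, $\mathbb H$ has a presentation with generators $H,S,Y$ of degrees $-1,1,n$ and relations*
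$$[H,S]=1,\quad [H,Y]=0,\quad S^2=0,\quad H^{n+1}=0,\quad [S,Y]=\begin{cases}H^{n-1}Y^2,&n\equiv1 \pmod 4,\\0,&n\equiv3\pmod 4.\end{cases}$$
*A basis is $\{H^jS^\varepsilon Y^k: 0\le j\le n,\ \varepsilon\in\{0,1\},\ k\ge0\}$.*

2. *If $n$ is even, $\mathbb H$ has a presentation with generators $H,T,Y$ of degrees $-1,0,n$ and relations*
$$[H,T]=H,\quad [H,Y]=0,\quad [T,Y]=Y,\quad T^2=T,\quad H^{n+1}=0,\quad H^nT=0.$$
*A basis is $\{H^n\}\cup\{H^jT^\varepsilon Y^k: 0\le j<n,\ \varepsilon\in\{0,1\},\ k\ge0\}$.*

This is the main theorem of Hingston and Oancea [HO, Theorem 1], with one necessary correction.

**The correction.** The statement in the arXiv version of [HO] lacks the relation $H^nT=0$, and without it the even case is false. Indeed, the other five relations hold for the following matrices over $\mathbb F_2[h]/(h^{n+1})$:
$$H=\begin{pmatrix}0&h\\h&0\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Y=0.$$
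Here $H^n$ and $H^nT$ are linearly independent. So those five relations define an algebra of dimension at least 2 in degree $-n$. But $P$ is connected, so $\mathbb H_{-n}=H_0(P)=\mathbb F_2$. The additive basis listed in [HO] agrees with ours.

**Previous work.** The only earlier proof I know is that of [HO]. It has four stages:

- computing the index and nullity of the critical manifolds of the Fubini–Study energy;
- constructing completing manifolds to show that this functional is perfect;
- computing the homology of the unit tangent bundle of $N$;
- finding the relations case by case, using critical levels, intersection numbers and comparisons between $n$ and $n\pm1$.

That method also gives the integral homology of $P$, which is not treated here. Later, Stegemeyer [St] proved homotopy invariance of the product and studied null-homotopic embeddings. Riegel [Ri] gave a general Morse model for the product.

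**What is new.** The proof below needs none of these four stages and uses no result of [HO]. It rests on two observations.

- The space $\mathbb{RP}^{2n+1}$ is obtained from a copy of $N$ by attaching a disc bundle over $N$. It follows that the kernel and cokernel of multiplication by $Y$ have total dimension $2n+2$ (§3). This single count replaces the first three stages.
- One three-segment polygon reduces the computation of $[S,Y]$ and $[T,Y]$ to a circle bundle over $N\times N$ (§4). The dependence on $n$ mod 4 comes from the $(n+1)/2$ terms in the diagonal class of $\mathbb{CP}^{(n-1)/2}$.

No spectral sequence is used, and $n=1$ is not a special case.

Our generators are modelled on those of [HO], which are built from half-circles and the Hopf fibration. The dimension argument for $S^2=0$ is also theirs. Section 3 is an analogue of the classical computation of $H_*(\Omega S^k)$ by the Wang sequence [W]; compare [BS].

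## 2. Conventions

Let $\mathrm{ev}_0,\mathrm{ev}_1:P\to N$ be the endpoint maps. A *cycle* is a continuous map $f:A\to P$ from a closed manifold such that $\mathrm{ev}_0f$ and $\mathrm{ev}_1f$ are smooth. By Thom [Th], every mod 2 homology class of a space is the image of the fundamental class of a closed manifold. Since $P\to N\times N$ is a fibration, we can smooth the endpoint maps. So every class in $\mathbb H$ is represented by a cycle.

The product is defined as the cross product, followed by the Thom–Gysin map for $P\times_NP\subset P\times P$, followed by concatenation. The Thom class is pulled back from the diagonal of $N\times N$. Its naturality gives the usual geometric description (compare [Ch]):

> If $f:A\to P$ and $g:A'\to P$ are cycles with $\mathrm{ev}_1f$ transverse to $\mathrm{ev}_0g$, their product is represented by the concatenation map $A\times_NA'\to P$.

The unit is the class of the constant paths $N\subset P$. Let $H$ be the class of the constant paths in a hyperplane of $N$. Let $h$ generate $H^1(N)$, and write $a,b$ for its pullbacks by the initial and final point maps of a family of paths. Choosing the hyperplane generically gives
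$$H\cdot f_*[A]=f_*(a\frown[A]),\qquad f_*[A]\cdot H=f_*(b\frown[A]).\tag{1}$$
In particular $H^j=[\mathbb{RP}^{n-j}]$ for $j\le n$, and $H^{n+1}=0$.

If the polygonal path in $\mathbb C^{n+1}$ with vertices $z_1,\dots,z_k$ avoids $0$, we write $\langle z_1,\dots,z_k\rangle$ for its image in $\mathbb{CP}^n$. For $z\neq0$, let $\rho(z)=\{-sz:s\ge0\}$ be the closed ray opposite to $z$.

**Ray lemma.** *Two paths $c,c'$ from $u$ to $v$ in $\mathbb C^{n+1}$ that both miss $\rho(z)$ are homotopic in $\mathbb C^{n+1}\setminus0$ with fixed endpoints. The homotopy is continuous in $(c,c',z)$ and commutes with multiplication by unit scalars.*

*Proof.* For $s\in[0,1]$, go straight from $u$ to $(1-s)u+sz$, follow $(1-s)c+sz$, and go straight to $v$. This path avoids $0$. For $s=0$ it is a reparametrization of $c$, and for $s=1$ it does not depend on $c$. ∎

## 3. Multiplication by $Y$

Let $B=(S^n\times S^n)/\pm1$, where $S^n\subset\mathbb R^{n+1}$. Define $Y\in H_{2n}(P)=\mathbb H_n$ by the cycle
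$$B\to P,\qquad \pm(x,y)\mapsto\langle x,iy\rangle .$$
This path runs from $[x]$ to $[y]$. Both endpoint maps $B\to N$ are submersions, so products with this cycle are always transverse.

**Proposition A.** *The kernel and cokernel of the map $\mathbb H\to\mathbb H$, $\xi\mapsto\xi Y$, have total dimension $2n+2$.*

*Proof.* Let $X=\mathbb{RP}^{2n+1}$ be the space of real lines in $\mathbb C^{n+1}$. It is a circle bundle over $\mathbb{CP}^n$. Let $X_0$ and $X_1$ consist of the lines in $\mathbb R^{n+1}$ and in $i\mathbb R^{n+1}$ respectively. Each projects diffeomorphically onto $N$. Put
$$E=\{(\gamma,L):\ \gamma\text{ is a path in }\mathbb{CP}^n,\ \gamma(0)\in N,\ L\in X\text{ lies over }\gamma(1)\}.$$
The projection $E\to X$ is a fibration, and we identify its part over $X_1$ with $P$.

The space $E$ is also a circle bundle over the space of paths starting in $N$, which deformation retracts to $N$. Therefore
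$$E\simeq X|_N=\{\mathbb R\lambda x:\ x\in S^n,\ \lambda\in S^1\}\cong N\times(S^1/\pm1),$$
and $\dim H_*(E)=2n+2$.

Let $D=(S^n\times D^{n+1})/\pm1$. It is a disc bundle over $N$, by $\pm(x,y)\mapsto[x]$, with boundary $B$ and zero section $D_0$. Put $z=(1-|y|)x+iy$. The map $D\to X$, $\pm(x,y)\mapsto\mathbb Rz$, sends $B$ to $X_1$ and $D_0$ to $X_0$. It restricts to a homeomorphism $D\setminus B\to X\setminus X_1$. It is covered by the map of fibrations
$$\Phi:(P\times_ND,\ P\times_NB)\to(E,P),\qquad (\gamma,\pm(x,y))\mapsto(\gamma\cdot\langle x,z\rangle,\ \mathbb Rz).$$
On each fibre $\Phi$ is concatenation with a fixed path, hence a homotopy equivalence.

We check that $\Phi$ is an isomorphism on relative homology. Enlarge the two subspaces to the parts over $D\setminus D_0$ and $X\setminus X_0$. This does not change homology, since these sets deformation retract to $B$ and $X_1$. Then excise the parts over $B$ and $X_1$. What remains is a fibrewise equivalence over a homeomorphism of pairs, which induces an isomorphism on homology.

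With the Thom isomorphism we obtain $H_{j-n}(P)\cong H_{j+1}(E,P)$. This sends the class $\xi$ of a cycle $A$ to $\Phi_*[A\times_ND]$, whose boundary is $\Phi_*[A\times_NB]=\xi Y$. So the exact sequence of the pair $(E,P)$ reads
$$\cdots\to H_{j-n}(P)\xrightarrow{\ \cdot Y\ }H_j(P)\to H_j(E)\to H_{j-n-1}(P)\xrightarrow{\ \cdot Y\ }H_{j-1}(P)\to\cdots$$
Hence $\dim\ker+\dim\operatorname{coker}=\dim H_*(E)=2n+2$. ∎

## 4. The relations

### A parameter space

Let $\Lambda=\{\lambda x:\lambda\in S^1,\ x\in S^n\}$ be the set of unit vectors lying over $N$. Let $Q=(\Lambda\times\Lambda)/S^1$, a closed manifold of dimension $2n+1$. We write its points as $(u:v)$. It has endpoint maps $[u]$ and $[v]$ to $N$, giving classes $a,b\in H^1(Q)$. It also has the map
$$\omega:Q\to S^1,\qquad\omega(\lambda x:\mu y)=(\mu/\lambda)^2 .$$
Together these three maps form a double cover $Q\to N\times N\times S^1$. We identify $B$ with $\omega^{-1}(-1)=\{(x:iy)\}$.

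Let $\theta\in H^1(Q)$ be the pullback by $\omega$ of the generator of $H^1(S^1)$. It is Poincaré dual to $B$, and
$$\theta^2=0,\qquad a+b=\theta.\tag{2}$$
For the second identity, note that $(x:\mu y)$ determines $(x,y,\mu)$ up to an even number of sign changes. The values of $a,b,\theta$ on a loop record whether $x,y,\mu$, respectively, change sign along it.

For $v\ne-u$, put $\ell(u:v)=\langle u,v\rangle\in P$. Thus $Y=\ell_*[B]$.

### The remaining generator

Let $m=\lceil n/2\rceil$. Decompose $\mathbb C^{n+1}=W_+\oplus W_0\oplus W_-$ orthogonally, where $W_\pm$ is spanned by the vectors $e_{2j-1}\pm ie_{2j}$ for $1\le j\le m$. Then $W_0=0$ for odd $n$, and $W_0=\mathbb Ce_{n+1}$ for even $n$. Write $u=u_++u_0+u_-$ accordingly.

For real $x$ we have $x_-=\overline{x_+}$. So for $u\in\Lambda$, the vector $u_-$ is a unit scalar multiple of $\overline{u_+}$. In particular $u_++u_0$ and $u_0+u_-$ are both nonzero. Moreover, if $u_0=0$ and $\alpha,\beta\in S^1$, then
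$$\alpha u_++\beta u_-\in\Lambda,\qquad\omega(u:\alpha u_++\beta u_-)=\alpha\beta.\tag{3}$$
To see this, assume $u=x$ is real and write $\alpha=\mu\tau$, $\beta=\mu\bar\tau$ with $\mu,\tau\in S^1$. Then $\tau x_++\bar\tau x_-$ is a real unit vector, and $\mu^2=\alpha\beta$.

Let $N'=\{[u]\in N:u_0=0\}$. This is $N$ for odd $n$ and a hyperplane for even $n$. Define submanifolds of $Q$ by
$$G=\{(u:u_++\zeta u_-)\},\qquad \bar G=\{(u:\zeta u_++u_-)\},\qquad\text{where }u_0=0,\ \zeta\in S^1 .$$
Both are copies of $N'\times S^1$, and $\omega=\zeta$ on both. Put
$$R=\ell_*[G],\qquad\bar R=\ell_*[\bar G].$$
We call these classes $S,\bar S\in\mathbb H_1$ when $n$ is odd, and $T,\bar T\in\mathbb H_0$ when $n$ is even.

**Proposition B.** *We have $[H,Y]=0$ and the following identities.*

| | $n$ odd | $n$ even |
|---|---|---|
| (i) | $[H,S]=1$ | $[H,T]=H$ |
| (ii) | $S^2=0$ | $H^nT=0$ |
| (iii) | $SY+Y\bar S=0$ | $TY+Y\bar T=Y$ |
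| (iv) | $S+\bar S=mH^{n-1}Y$ | $T=\bar T$ |

*Proof.* **(i)** By (1) and (2), the commutator with $H$ is given on these cycles by the cap product with $\theta$. Since $\omega$ is constant on $B$, we get $[H,Y]=0$. On $G$, the class $\theta$ is dual to $\{\zeta=1\}$, which $\ell$ maps to the constant paths in $N'$. So $[H,R]=[N']$, which is $1$ for odd $n$ and $H$ for even $n$.

**(ii)** For odd $n$, the class $S^2$ is represented by the $(n+2)$-manifold $G\times_NG$ of paths $\langle u,w,v\rangle$ with $(u:w),(w:v)\in G$. Here $u_+=w_+=v_+\neq0$, so both $\langle u,w,v\rangle$ and $\langle u,v\rangle$ miss $\rho(u_+)$. By the ray lemma, the cycle factors up to homotopy through the $(n+1)$-manifold $G$. Hence $S^2=0$.

For even $n$, represent $H^n$ by a point outside $N'$. Its fibre product with $G$ is empty, so $H^nT=0$.

**(iii)** Join $u$ to $v$ by changing one component at a time:
$$\sigma(u:v)=\langle u,\ \ u_++u_0+v_-,\ \ u_++v_0+v_-,\ \ v\rangle .$$
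The first segment avoids $0$ because $u_++u_0\ne0$, and the last because $v_0+v_-\neq0$. The middle one meets $0$ only if $u\in W_0$ and $v=-u$. So $\sigma$ is a map to $P$, defined on all of $Q$ for odd $n$. For even $n$ it is defined off the single point $q=(e_{n+1}:-e_{n+1})$.

Let $Q'=\{u_0=0\}$ and $Q''=\{v_0=0\}$. We claim that
$$\sigma|_B\simeq\ell|_B,\qquad \sigma_*[Q']=RY,\qquad\sigma_*[Q'']=Y\bar R.\tag{4}$$

On $B$ we have $u\cdot v=0$, for the Euclidean inner product of $\mathbb C^{n+1}=\mathbb R^{2n+2}$. Each vertex $z$ of $\sigma$ takes each of its three components from $u$ or from $v$, so
$$z\cdot(u+v)=|z|^2+u\cdot v=|z|^2>0.$$
Thus the polygons $\sigma$ and $\ell$ both miss $\rho(u+v)$. The ray lemma gives the first claim.

The class $RY$ is represented by the manifold $G\times_NB$ of paths $\langle u,w,v\rangle$ with $u_0=0$, $w=u_++\zeta u_-$ and $\omega(w:v)=-1$. By (3), the last condition says $\zeta=-\omega(u:v)$. So forgetting $w$ identifies $G\times_NB$ with $Q'$. The second claim follows once we check that $\langle u,w,v\rangle$ and $\sigma(u:v)$ both miss $\rho(u_+)$.

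- On the segment from $u$ to $w$, and on the first two segments of $\sigma$, the $W_+$-component is constantly $u_+\ne0$.
- On the last segment of $\sigma$, the component in $W_0\oplus W_-$ is $v_0+v_-\ne0$.
- For the segment from $w$ to $v$, multiply by a unit scalar so that $w$ is real and $v$ is imaginary. Then $\operatorname{Re}u_+=\operatorname{Re}w_+=w/2$. If $(1-t)w+tv=-su_+$ with $s\ge0$, taking real parts forces $t=1$ and $s=0$. This would mean $v=0$.

The third claim follows from the same argument with the ray $\rho(v_-)$. Indeed, reversing paths and exchanging $W_+$ with $W_-$ preserves $\sigma$ and $B$, exchanges $G$ with $\bar G$, and exchanges $Q'$ with $Q''$.

For odd $n$ we have $Q'=Q''=Q$, so (4) gives $SY=Y\bar S$.

For even $n$, the hypersurfaces $Q',Q'',B$ avoid $q$ and are dual to $a,b,\theta$. By (2), their classes sum to zero in $H_{2n}(Q)$. The map $H_{2n}(Q\setminus q)\to H_{2n}(Q)$ is injective, because $[Q]$ generates $H_{2n+1}(Q,Q\setminus q)$. So they also sum to zero in $H_{2n}(Q\setminus q)$. Applying $\sigma_*$ gives $TY+Y\bar T+Y=0$.

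**(iv)** Let $n$ be even. Negate the coordinates numbered $2,4,\dots,n$, and also the last coordinate if this is needed to get determinant $1$. This element of $SO(n+1)$ exchanges $W_+$ and $W_-$, so it carries $T$ to $\bar T$. Since $SO(n+1)$ is connected, $T=\bar T$.

Let $n$ be odd. Consider the Hopf fibration
$$p:N\to\mathbb P(W_+)=\mathbb{CP}^{m-1},\qquad [u]\mapsto[u_+].$$
The map $u\mapsto u_+$ identifies the complexified tautological line bundle of $N$ with the pullback of the tautological bundle of $\mathbb P(W_+)$. Taking $w_2$ gives $p^*c=h^2$, where $c$ generates $H^2(\mathbb{CP}^{m-1})$.

The diagonal of $\mathbb{CP}^{m-1}$ is dual to $\sum_{j=0}^{m-1}c^j\times c^{m-1-j}$. Its preimage under a submersion,
$$Z=\{(u:v)\in Q:\ p[u]=p[v]\},$$
is therefore dual to $\sum_{j=0}^{m-1}a^{2j}b^{2m-2-2j}$. By (2) we have $\theta a=\theta b$. Since $2m-2=n-1$, it follows that
$$\theta\frown[Z]=m\,a^{n-1}\frown[B]\quad\text{in }H_{n+1}(Q).$$

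On the other hand, if $v_+$ is a multiple of $u_+$, then $v_-$ is a multiple of $u_-$. So by (3),
$$Z=\{(u:\alpha u_++\beta u_-)\}\cong N\times S^1\times S^1,\qquad\omega=\alpha\beta .$$
Thus $\theta|_Z$ is dual to the sum of $\{\alpha=1\}=G$ and $\{\beta=1\}=\bar G$. Comparing the two computations,
$$[G]+[\bar G]=m\,a^{n-1}\frown[B].$$
Now apply $\sigma_*$. On $G$ and $\bar G$, the path $\sigma$ is a reparametrization of $\ell$, and on $B$ the two maps are homotopic by (4). With (1), we get $S+\bar S=mH^{n-1}Y$. ∎

## 5. Proof of the Theorem

For odd $n$, parts (iii) and (iv) of Proposition B give
$$[S,Y]=Y(\bar S+S)=mH^{n-1}Y^2,$$
and $m=(n+1)/2$ is odd exactly when $n\equiv1\pmod4$. For even $n$ they give $[T,Y]=Y$, and hence
$$H^nY=H^nTY+YH^nT=0.\tag{5}$$
This proves every relation except $T^2=T$, which we will deduce from the basis.

**The basis.** Let $C\subset\mathbb H$ be spanned by the $4m$ elements $H^jR^\varepsilon$ with $0\le j<2m$ and $\varepsilon\in\{0,1\}$. Let $K=0$ for odd $n$, and $K=\mathbb F_2H^n$ for even $n$. By (5), $KY=0$. We claim that these $4m$ elements, together with $H^n$ when $n$ is even, are linearly independent modulo $\mathbb HY$.

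The map $(\mathrm{ev}_0)_*:H_*(P)\to H_*(N)$ kills $\mathbb HY$, because on a cycle $A\times_NB$ the initial point map factors through the lower-dimensional manifold $A$. It sends $1,H,\dots,H^n$ to a basis of $H_*(N)$. So no nonzero polynomial in $H$ of degree at most $n$ lies in $\mathbb HY$.

Suppose $f(H)+g(H)R\in\mathbb HY$, with $\deg f\le n$ and $\deg g<2m$. Since $H$ commutes with $Y$, taking the commutator with $H$ gives $g(H)[H,R]\in\mathbb HY$. This element is $g(H)$ for odd $n$ and $g(H)H$ for even $n$. In both cases it is a polynomial of degree at most $n$. So $g=0$, and then $f=0$, which proves the claim.

Right multiplication by $Y$ thus has kernel of dimension at least $\dim K$, and cokernel of dimension at least $4m+\dim K$. For both parities these bounds add up to $2n+2$. By Proposition A they are equalities. So the kernel is $K$, and
$$\mathbb H=K\oplus C\oplus\mathbb HY.$$
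Put $\mathbb H'=C\oplus\mathbb HY$. Multiplication by $Y$ maps $\mathbb H'$ isomorphically onto $\mathbb HY$, so
$$\mathbb H'=C\oplus\mathbb H'Y=C\oplus CY\oplus\mathbb H'Y^2=\cdots .$$
Degrees in $\mathbb H$ are bounded below and $Y$ has positive degree. Hence $\mathbb H=K\oplus\bigoplus_{k\ge0}CY^k$, with $CY^k\cong C$. This is the stated basis.

**The relation $T^2=T$.** For even $n$, the elements $1,T$ form a basis of $\mathbb H_0$. Write $T^2=\alpha T+\beta$ with $\alpha,\beta\in\mathbb F_2$. Multiplying on the left by $H^n$ gives $\beta=0$. Then
$$\alpha H=[H,T^2]=[H,T]T+T[H,T]=HT+TH=H,$$
so $\alpha=1$.

**There are no further relations.** Let $\mathcal A$ be the algebra defined by the presentation in the Theorem. The relations hold in $\mathbb H$, so there is a homomorphism $\mathcal A\to\mathbb H$.

Let $\mathcal A_0\subset\mathcal A$ be the commutative subalgebra generated by $H$ and $Y$. The relations give $[R,\mathcal A_0]\subset\mathcal A_0$ and $R^2\in\{0,R\}$. So $\mathcal A=\mathcal A_0+\mathcal A_0R$, and $\mathcal A$ is spanned by the monomials $H^jR^\varepsilon Y^k$ with $j\le n$ and $\varepsilon\in\{0,1\}$. For even $n$, the relation $H^nT=0$ and its consequence (5) kill all those with $j=n$ except $H^n$ itself.

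Thus $\mathcal A\to\mathbb H$ takes a spanning family to a basis, and is an isomorphism. ∎

## References

[BS] R. Bott and H. Samelson, *On the Pontryagin product in spaces of paths*, Comment. Math. Helv. 27 (1953), 320–337.

[Ch] D. Chataur, *A bordism approach to string topology*, Int. Math. Res. Not. 2005, no. 46, 2829–2875.

[HO] N. Hingston and A. Oancea, *The space of paths in complex projective space with real boundary conditions*, arXiv:1311.7292 (2013). Also in the Proceedings of the Gökova Geometry-Topology Conference, Gökova, 2015. References here are to the arXiv version.

[Ri] R. Riegel, *The Path-product in Morse homology with differential graded coefficients*, arXiv:2508.09583 (2025).

[St] M. Stegemeyer, *String topology on the space of paths with endpoints in a submanifold*, Adv. Stud. Euro-Tbilisi Math. J. 18 (2025), no. 2.

[Th] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954), 17–86.

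[W] H.-C. Wang, *The homology groups of the fibre bundles over a sphere*, Duke Math. J. 16 (1949), 33–38.
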